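# An elementary proof of the $q$-analogue of Grothendieck–Katz's conjecture on $p$-curvatures

Claude

*Autonomous unpublished manuscript*

## Table of contents

Introduction

**Part I. Reduction of $q$-difference modules**

§1. Notation and first properties

**Part II. The $q$-analogue of Grothendieck's conjecture**

§2. Statement of the theorem and idea of the proof

§3. Proof of (2.1.1)

**Part III. The $q$-analogue of Katz's conjecture**

§4. The generic Galois group

References

## Introduction

Can the reductions of a linear functional equation modulo primes detect whether its solutions are algebraic? For differential equations, Grothendieck conjectured that all solutions are algebraic exactly when almost all $p$-curvatures vanish. Katz [K] showed that this amounts to a description of the Lie algebra of the generic Galois group. Bézivin [Be1] raised the question for $q$-difference equations, and Di Vizio [DV1] proved $q$-analogues of both statements.

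Let $K$ be a number field, and let $q\in K^\times$ not be a root of unity. For almost every finite place $v$, the reduction of $q$ has a finite multiplicative order $\kappa_v$. Let $\mathcal M=(M,\Phi_q)$ be a $q$-difference module over $K(x)$. Di Vizio's results [DV1, 7.1.1 and 10.2.1] are the following.

**Theorem 1.** *The module $\mathcal M$ is trivial if and only if $\Phi_q^{\kappa_v}$ is the identity modulo $1-q^{\kappa_v}$, locally at $v$, for almost all $v$.*

**Theorem 2.** *Among the closed subgroups of $GL(M)$ that contain $\Phi_q^{\kappa_v}$ modulo $1-q^{\kappa_v}$ for almost all $v$, there is a smallest one, and it is the generic Galois group of $\mathcal M$.*

We give a short proof of both, for every $K$, every such $q$ and every rank.

$$\ast\ \ast\ \ast$$

The proof of Theorem 1 in [DV1] constructs a formal solution, bounds its coefficients, and deduces that it is rational. It uses:

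- a $p$-adic theory of generic radii of convergence;
- Praagman's formal classification;
- a case of a theorem of Schinzel, obtained from Chebotarev's theorem and Kummer theory;
- the convergence of $\sum_p \log p/(\kappa_p(p-1))$;
- convergence theorems for formal solutions, together with Baker's theorem on linear forms in logarithms;
- André's algebraicity criterion, which rests on Siegel's lemma.

The note [DV2] gives another proof of the regularity step. Di Vizio and Hardouin [DH] treat transcendental $q$ and finitely generated base fields, but for algebraic $q$ they take [DV1, 7.1.1] as an input. We know of no other proof over number fields.

We keep Di Vizio's general plan and use none of the tools in this list. Besides linear algebra, our proof of Theorem 1 needs only the product formula and two classical theorems of Kronecker, recalled in §1.1. Two observations make this possible.

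1) *A crude bound on the coefficients is enough.* André's criterion [DV1, 8.4.1] requires the first $m$ coefficients of the solution to have height $O(m)$. We show that $o(m^2)$ suffices. At a place where $|q|<1$, the equation makes the Hankel determinant of order $N$ smaller than its trivial bound by a factor $e^{-cN^3}$. We can therefore afford a denominator $m!$, and Liouville's inequality can replace Baker's theorem.

2) *The exponents at zero are controlled by a special case of the theorem itself.* We first treat systems whose matrix is the identity at $x=0$. We then apply this case to $(I-xC)/(1-x)$, where $C$ is the value at zero of the matrix of a general system. This shows that $C$ is diagonalizable with eigenvalues in $q^{\mathbb Z}$, with no density theorem.

Several of the devices below come from earlier work. Combining Hankel determinants with the product formula is the method of Borel and Dwork [Dw]. Cubic estimates for Hankel determinants of particular $q$-series were introduced by Bézivin [Be2] to prove irrationality results, and our row operations are of the kind used in [KRVZ, §3]. The second observation is a $q$-version of the Chudnovskys' use of the binomial series in the rank one case of Grothendieck's conjecture [CC]. The lattice in §1.3 is a saturation in the manner of Gérard and Levelt [GL], and the shearing in §3.5 is classical. The deduction of Theorem 2 from Theorem 1 is Katz's argument [K], as adapted in [DV1, §10.3], and we include it for completeness.

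$$\ast\ \ast\ \ast$$

Part I fixes the notation and removes the pole at zero. Theorem 1 is proved in Part II and Theorem 2 in Part III.

# Part I. Reduction of $q$-difference modules

## 1. Notation and first properties

### 1.1. Places and congruences

*Throughout, $K$ is a number field and $q\in K^\times$ is not a root of unity.*

For each place $v$ of $K$, let $|\ |_v$ be the absolute value extending the usual real or $p$-adic one on $\mathbb Q$, and put $\omega_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The weights $\omega_v$ above a given place of $\mathbb Q$ add up to $1$. The product formula reads
$$\sum_v\omega_v\log|a|_v=0\qquad(a\in K^\times).$$
The norm $|X|_v$ of a matrix is the largest absolute value of its entries. We write $F^{(m)}$ for the coefficient of $x^m$ in a power series $F$. "Almost all" means all but finitely many.

We use two theorems of Kronecker.

**(K1)** *If $|a|_v=1$ for every $v$, then $a$ is a root of unity.* By the product formula, there is therefore a place $w$ with $|q|_w<1$.

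**(K2)** [PS, Part VII, Problem 24] *A series $f\in K[[x]]$ is rational if $\det\big(f^{(i+j)}\big)_{0\le i,j\le N}=0$ for all sufficiently large $N$.*

For a finite place $v$, let $\mathcal V_v\subset K$ be its valuation ring and $k_v$ its residue field. Let $\mathcal R_v\subset K(x)$ be the valuation ring of the Gauss norm. It consists of the quotients $g/h$ with $g,h\in\mathcal V_v[x]$ and $h$ nonzero in $k_v[x]$. Its residue field is $k_v(x)$, and $\mathcal R_v\cap K[x]=\mathcal V_v[x]$. For almost all $v$, a given nonzero rational function is a unit of $\mathcal R_v$ and has the same order at $x=0$ as its reduction.

Suppose that $|q|_v=1$, and let $\kappa_v$ be the order of $q$ in $k_v^\times$. *The sign $\equiv$ will always denote congruence modulo $(1-q^{\kappa_v})\mathcal R_v$.* The substitution $x\mapsto qx$ preserves $\mathcal R_v$, and
$$f(q^{\kappa_v}x)\equiv f(x)\qquad(f\in\mathcal R_v).\tag{1.1.1}$$
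In $\mathcal V_v/(1-q^{\kappa_v})$, the elements $1,q,\dots,q^{\kappa_v-1}$ are roots of $X^{\kappa_v}-1$ and their differences are units. Hence $X^{\kappa_v}-1=\prod_j(X-q^j)$ over that ring, and so
$$(1-x)(1-qx)\cdots(1-q^{\kappa_v-1}x)\equiv 1-x^{\kappa_v}.\tag{1.1.2}$$

### 1.2. Curvatures

A *$q$-difference module* $\mathcal M=(M,\Phi_q)$ is a $K(x)$-vector space $M$ of finite dimension $\mu$, with an additive bijection $\Phi_q$ such that $\Phi_q(f(x)z)=f(qx)\Phi_q(z)$. It is *trivial* if it has a basis of vectors fixed by $\Phi_q$.

Given a basis $\underline e$, write $\Phi_q\underline e=\underline eA$. Then $\Phi_q^n\underline e=\underline eA_n$, where
$$A_0=I,\qquad A_n(x)=A(x)A(qx)\cdots A(q^{n-1}x).$$
We use the same subscript notation for the iterates of other matrices and functions. The columns of $\underline eY$ are fixed by $\Phi_q$ exactly when
$$Y(x)=A(x)Y(qx).\tag{$\mathcal S$}$$
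In that case $Y(x)=A_n(x)Y(q^nx)$ for every $n\geq0$.

The hypothesis of Theorem 1 is
$$A_{\kappa_v}\equiv I\quad\text{for almost all finite places }v.\tag{$*$}$$
In another basis $\underline eF$, the matrix $A_n$ becomes $F(x)^{-1}A_n(x)F(q^nx)$. By (1.1.1), condition $(*)$ does not depend on the basis.

When $A$ has no pole at zero, we shall write
$$A=B/Q,\qquad B\in M_\mu(K[x]),\quad Q\in K[x],\quad Q(0)=1,$$
and denote by $d\ge1$ a bound for the degrees of $B$ and $Q$.

**Lemma 1.2.1.** *Suppose that $A$ has no pole at zero and satisfies $(*)$. For almost all $v$, every Taylor coefficient of $A_{\kappa_v}-I$ has its entries in $(1-q^{\kappa_v})\mathcal V_v$. In particular, $A(0)^{\kappa_v}\equiv I$.*

**Proof.** For almost all $v$, the polynomial $Q_{\kappa_v}$ lies in $1+x\mathcal V_v[x]$, so it is invertible in $\mathcal V_v[[x]]$. The matrix $Q_{\kappa_v}(A_{\kappa_v}-I)$ is polynomial and is $\equiv0$, so its coefficients lie in $(1-q^{\kappa_v})\mathcal V_v$. Now divide by $Q_{\kappa_v}$. ∎

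### 1.3. Trivial curvatures and regularity

**Proposition 1.3.1.** *If $\mathcal M$ satisfies $(*)$, it has a basis in which $A$ has no pole at zero.*

**Proof.** Start from any basis $\underline e$. Write $\operatorname{ord}X$ for the least order at zero of the entries of a matrix $X$. We claim that
$$\operatorname{ord}A_n\ \ge\ \min_{0\le i<\mu}\operatorname{ord}A_i\qquad\text{for all }n\ge0.\tag{1.3.1.1}$$

Fix $n$. Choose $v$ such that $A\in GL_\mu(\mathcal R_v)$, $A_{\kappa_v}\equiv I$, and reduction to $k_v(x)$ preserves the orders of $A_0,\dots,A_{\mu-1}$ and $A_n$. It is enough to prove (1.3.1.1) after reduction.

The reduced operator $\overline\Phi$ on $k_v(x)^\mu$ satisfies $\overline\Phi^{\kappa_v}=\mathrm{id}$. So there are only finitely many vectors $\overline\Phi^{\,i}e_j$, and they generate a $\overline\Phi$-stable free module $\Lambda$ of rank $\mu$ over the local ring $k_v[x]_{(x)}$. On the $\mu$-dimensional space $\Lambda/x\Lambda$, the operator $\overline\Phi$ is $k_v$-linear. By the Cayley–Hamilton theorem, this space is spanned by the $\overline\Phi^{\,i}e_j$ with $0\le i<\mu$. By Nakayama's lemma, the same vectors generate $\Lambda$. Since $\overline\Phi^{\,n}e_j\in\Lambda$, the claim follows.

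By (1.3.1.1), the $K[x]_{(x)}$-module generated by all the $\Phi_q^ne_j$, $n\geq0$, is contained in a finitely generated submodule of $M$. It is therefore free of rank $\mu$. It is stable under $\Phi_q$, so any of its bases has the required property. ∎

# Part II. The $q$-analogue of Grothendieck's conjecture

## 2. Statement of the theorem and idea of the proof

### 2.1. Statement of the theorem

**Theorem 2.1.1.** *For a $q$-difference module $\mathcal M$ over $K(x)$, the following are equivalent:*

*1) $\mathcal M$ is trivial;*

*2) for almost all $v$, the system $(\mathcal S)$ has a solution in $GL_\mu\big(\mathcal R_v/(1-q^{\kappa_v})\big)$;*

*3) $\mathcal M$ satisfies $(*)$.*

**Remark 2.1.2.** In [DV1], the module is defined over an algebra $\mathcal F\subset K(x)$, generated over the integers of $K$ by finitely many functions and their $q$-dilates. Such an algebra lies in $\mathcal R_v$ for almost all $v$. Hence the hypothesis of [DV1, 7.1.1] implies $(*)$, and (2.1.1) contains that theorem. For a scalar equation one applies (2.1.1) to the companion system, whose invertible solutions are the Casorati matrices of full sets of solutions.

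### 2.2. Idea of the proof

The implication 1) ⇒ 2) follows by reducing a rational solution. Under 2), we have $Y=A_{\kappa_v}Y$ in the quotient ring by (1.1.1), and this gives 3). It remains to prove 3) ⇒ 1).

When $A(0)=I$, the system has a formal solution. We show that its height is $o(m^2)$ (§§3.1–3.2), and deduce that it is rational (§3.3). This special case determines the exponents of an arbitrary system satisfying $(*)$ (§3.4). A change of basis then reduces every such system to the special case (§3.5).

**Definition 2.2.1.** For $Y\in M_\mu(K[[x]])$, put
$$H_v(m)=\max\big(1,|Y^{(0)}|_v,\dots,|Y^{(m)}|_v\big),\qquad h(m)=\sum_v\omega_v\log H_v(m).$$

## 3. Proof of (2.1.1)

### 3.1. Small divisors

**Lemma 3.1.1.** *Let $v$ be any place, and put*
$$\delta_v(n)=\log^+\frac{\max(1,|q|_v^n)}{|1-q^n|_v}\qquad(n\geq1),$$
*where $\log^+=\max(0,\log)$. Then $\sum_{n=1}^m\delta_v(n)=o(m^2)$.*

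**Proof.** If $|q|_v\ne1$, then $\delta_v(n)\to0$. So assume $|q|_v=1$.

At every place $v'$ we have $\log|1-q^n|_{v'}\le n\log^+|q|_{v'}$, with an additional $\log2$ if $v'$ is archimedean. The product formula for $1-q^n$ thus gives Liouville's inequality $\delta_v(n)\le cn$, with $c$ independent of $n$.

Fix an integer $L\ge1$ and put $\eta=\frac12\min_{1\le n\le L}|1-q^n|_v$, so that $0<\eta\le1$. Call $n\ge0$ *exceptional* if $|1-q^n|_v<\eta$. If $n<n'$ are both exceptional, then
$$|1-q^{n'-n}|_v=|q^n-q^{n'}|_v<2\eta,$$
which forces $n'-n>L$. As $0$ is exceptional, at most $m/L$ integers in $[1,m]$ are exceptional. Hence
$$\sum_{n=1}^m\delta_v(n)\le m\log\frac1\eta+\frac{cm^2}{L}.$$
Divide by $m^2$, let $m\to\infty$, and then let $L\to\infty$. ∎

### 3.2. The height of a formal solution

**Proposition 3.2.1.** *Suppose that $A$ has no pole at zero, that $A(0)=I$, and that $(*)$ holds. Then $(\mathcal S)$ has a solution $Y\in M_\mu(K[[x]])$ with $Y(0)=I$ and $h(m)=o(m^2)$.*

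**Proof.** The equation $Q(x)Y(x)=B(x)Y(qx)$ amounts to the recurrence
$$(1-q^m)Y^{(m)}=\sum_{l=1}^{\min(d,m)}\big(q^{m-l}B^{(l)}-Q^{(l)}I\big)Y^{(m-l)}\qquad(m\ge1).$$
It has a unique solution with $Y^{(0)}=I$. For each place $v$, the recurrence gives a constant $c_v\geq0$ such that
$$\log H_v(m)\le\log H_v(m-1)+c_v+\delta_v(m).$$
By (3.1.1),
$$\log H_v(m)=o(m^2)\quad\text{for each fixed }v.\tag{3.2.1.1}$$

We next show that
$$H_v(m)\le|m!|_v^{-1}\quad\text{for all }m\text{ and all }v\notin S,\tag{3.2.1.2}$$
where $S$ is a finite set of places. Choose $S$ so that every $v\notin S$ is unramified over an odd prime $p$, has $|q|_v=1$, and satisfies the conclusion of (1.2.1).

Fix $v\notin S$ and put $u=q^{\kappa_v}$. Then $A_{\kappa_v}=I+(1-u)E$ with $E\in xM_\mu(\mathcal V_v[[x]])$. The identity $Y(x)=A_{\kappa_v}(x)Y(ux)$ gives
$$\frac{1-u^m}{1-u}\,Y^{(m)}=\sum_{j<m}u^jE^{(m-j)}Y^{(j)}.$$
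The right-hand side has norm at most $H_v(m-1)$. On the left we have
$$\frac{1-u^m}{1-u}=m\left(1+\sum_{i=2}^m\binom{m-1}{i-1}\frac{(u-1)^{i-1}}{i}\right).$$
Since $|u-1|_v\le|p|_v$ and $p^{i-1}>i$ for $i\ge2$, the bracket is a unit of $\mathcal V_v$. Thus $H_v(m)\le|m|_v^{-1}H_v(m-1)$, which proves (3.2.1.2).

Combining the two estimates, we obtain
$$h(m)\le\log m!+\sum_{v\in S}\omega_v\log H_v(m)=o(m^2).\qquad∎$$

### 3.3. A criterion for rationality

**Proposition 3.3.1.** *Let $A\in GL_\mu(K(x))$ have no pole at zero. Every solution $Y\in M_\mu(K[[x]])$ of $(\mathcal S)$ with $h(m)=o(m^2)$ has rational entries.*

**Proof.** Let $f$ be an entry of $Y$, and put $\Delta_N=\det\big(f^{(i+j)}\big)_{0\le i,j\le N}$. By (K2), it is enough to show that $\Delta_N=0$ for large $N$. Take $N\ge3d$ and put $k=\lfloor N/(3d)\rfloor$.

*Step 1: the trivial bound.* Let $\varepsilon_v=(N+1)!$ if $v$ is archimedean, and $\varepsilon_v=1$ otherwise. Expanding the determinant gives, at every place,
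$$|\Delta_N|_v\le\varepsilon_vH_v(2N)^{N+1}.\tag{3.3.1.1}$$

*Step 2: iterating the equation.* Choose a place $w$ with $|q|_w<1$, and put $\gamma=\mu\sum_l|B^{(l)}|_w$. The polynomials $Q_k$ and $B_k$ have degree at most $dk$, and $Q_k(x)Y(x)=B_k(x)Y(q^kx)$. For $2dk\le m\le2N$, we therefore have
$$(Q_kY)^{(m)}=\sum_{l=0}^{dk}q^{k(m-l)}B_k^{(l)}Y^{(m-l)}.$$
In each term $m-l\ge dk$. Moreover, the inequality $|XX'|_w\le\mu|X|_w|X'|_w$ gives $\mu\sum_l|B_k^{(l)}|_w\le\gamma^k$. Hence
$$\big|(Q_kf)^{(m)}\big|_w\le\gamma^k\,|q|_w^{dk^2}\,H_w(2N)\qquad(2dk\le m\le2N).\tag{3.3.1.2}$$

*Step 3: row operations.* Let $R_0,\dots,R_N$ be the rows of the Hankel matrix. For the $dk$ indices $i$ with $2dk\le i<3dk$, simultaneously replace $R_i$ by
$$\sum_{l=0}^{dk}Q_k^{(l)}R_{i-l}.$$
As $Q_k(0)=1$, this is left multiplication by a unipotent triangular matrix, so $\Delta_N$ is unchanged. The entries of the new row $i$ are the $(Q_kf)^{(i+j)}$ for $0\le j\le N$, and (3.3.1.2) applies to all of them. Expanding the determinant again gives
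$$|\Delta_N|_w\le\varepsilon_wH_w(2N)^{N+1}\,\gamma^{dk^2}\,|q|_w^{d^2k^3}.\tag{3.3.1.3}$$

*Step 4: the product formula.* Suppose that $\Delta_N\ne0$. Using (3.3.1.3) at $w$ and (3.3.1.1) elsewhere, we find
$$\omega_w\,d^2k^3\log\frac1{|q|_w}\ \le\ \log\big((N+1)!\big)+(N+1)\,h(2N)+\omega_w\,dk^2\log\gamma .$$
The left-hand side is asymptotic to a positive multiple of $N^3$, and the right-hand side is $o(N^3)$. This is impossible for large $N$. ∎

**Corollary 3.3.2.** *Suppose that $A$ has no pole at zero, that $A(0)=I$, and that $(*)$ holds. Then $(\mathcal S)$ has a solution in $GL_\mu(K(x))$.*

**Proof.** The solution given by (3.2.1) is rational by (3.3.1), and it is invertible because $Y(0)=I$. ∎

### 3.4. The exponents

**Proposition 3.4.1.** *Let $C\in M_\mu(K)$ satisfy $C^{\kappa_v}\equiv I$ for almost all $v$. Then $C$ is diagonalizable over $K$, with eigenvalues in $q^{\mathbb Z}$.*

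**Proof.** Consider $D(x)=(I-xC)/(1-x)$. We have $D(0)=I$. Applying the polynomial congruence (1.1.2) to $x$ and to $xC$, we get
$$D_{\kappa_v}\equiv\frac{I-x^{\kappa_v}C^{\kappa_v}}{1-x^{\kappa_v}}\equiv I\qquad\text{for almost all }v.$$
By (3.3.2), there is $Z\in GL_\mu(K(x))$ such that
$$(1-x)Z(x)=(I-xC)Z(qx).$$

Expand $Z$ *at infinity*, as $Z=\sum_{j\le n}Z^{[j]}x^j$. Comparing the coefficients of $x^{j+1}$ gives
$$(I-q^jC)\,Z^{[j]}=(1-q^{j+1})\,Z^{[j+1]}.$$
Since $Z^{[n+1]}=0$, it follows that
$$(I-q^nC)(I-q^{n-1}C)\cdots(I-q^jC)\,Z^{[j]}=0\qquad(j\le n).$$
The polynomial $\prod_{i=j}^n(1-q^iX)$ has simple roots, all in $q^{\mathbb Z}$. So the columns of every $Z^{[j]}$ lie in
$$V=\bigoplus_{s\in\mathbb Z}\ker(C-q^sI)\subset K^\mu .$$
A linear form on $K^\mu$ that vanishes on $V$ annihilates the invertible matrix $Z$, and hence is zero. Thus $V=K^\mu$. ∎

### 3.5. Conclusion of the proof

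Let $\mathcal M$ satisfy $(*)$. By (1.3.1), there are bases in which $A$ has no pole at zero. In each of them, (1.2.1) and (3.4.1) show that $A(0)$ is diagonalizable, with eigenvalues $q^{s_1},\dots,q^{s_\mu}$ for some integers $s_i$.

Replacing $\underline e$ by $x^{-s}\underline e$ multiplies $A$ by $q^{-s}$, so we can arrange that every $s_i\le0$. Among the bases with no pole at zero and with every $s_i\le0$, choose one for which $\sum_is_i$ is largest. After a constant change of basis, $A(0)$ is diagonal.

Suppose that some $s_i$ is negative, say $s_1<0$. Replace $e_1$ by $xe_1$. This divides the first row of $A$ by $x$ and multiplies its first column by $qx$. The off-diagonal entries of $A$ vanish at zero, so the new matrix still has no pole there. Its value at zero is triangular, with diagonal
$$q^{s_1+1},\ q^{s_2},\ \dots,\ q^{s_\mu}.$$
This contradicts the choice of the basis.

Hence $A(0)=I$, and $\mathcal M$ is trivial by (3.3.2). Theorem (2.1.1) is proved. ∎

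### 3.6. A corollary

Two bases of $M$ span the same $\mathcal R_v$-lattice $M_v$ for almost all $v$, and $\Phi_qM_v=M_v$ for almost all $v$. We write $z\equiv z'$ when $z-z'\in(1-q^{\kappa_v})M_v$. A basis of a subspace $W$ extends to a basis of $M$. So for almost all $v$, a congruence between vectors of $W$ has the same meaning in $W$ as in $M$.

A *submodule* is a $\Phi_q$-stable subspace. The submodule generated by a vector $z$ has a basis of the form $z,\Phi_qz,\dots,\Phi_q^{r-1}z$.

**Corollary 3.6.1.** *If $z\in M$ satisfies $\Phi_q^{\kappa_v}z\equiv z$ for almost all $v$, then $z$ is a $K(x)$-linear combination of vectors fixed by $\Phi_q$.*

**Proof.** Applying $\Phi_q^i$ shows that $\Phi_q^iz$ satisfies the same congruences. So the submodule generated by $z$ satisfies $(*)$, and it is trivial by (2.1.1). ∎

# Part III. The $q$-analogue of Katz's conjecture

## 4. The generic Galois group

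### 4.1. Statement of the theorem

A *construction* on $M$ is a finite direct sum $T$ of spaces $M^{\otimes i}\otimes(M^\vee)^{\otimes j}$. It carries an induced operator $\Phi_q$ and an action of $GL(M)$. The *generic Galois group* $Gal(\mathcal M)$ is the closed subgroup of $GL(M)$ that stabilizes every submodule of every construction. Stabilizers are taken in the sense of group schemes over $K(x)$.

By Chevalley's theorem, every closed subgroup of $GL(M)$ is the stabilizer of a line in some construction. Following [DV1, §10.1], we make this definition.

**Definition 4.1.1.** Let $H$ be the stabilizer of a line $K(x)t$ in a construction. We say that $H$ *contains $\Phi_q^{\kappa_v}$ for almost all $v$* if, for almost all $v$, there is $\alpha_v\in\mathcal R_v$ with
$$\Phi_q^{\kappa_v}t\equiv\alpha_vt.\tag{4.1.1.1}$$

**Remark 4.1.2.** The condition depends only on $H$. It says that $g=A_{\kappa_v}$ satisfies, modulo $1-q^{\kappa_v}$, the equations $gt\wedge t=0$, which generate the ideal of $H$. Two finite generating sets of this ideal are expressed in terms of each other using finitely many coefficients from $K(x)$, and these lie in $\mathcal R_v$ for almost all $v$.

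**Theorem 4.1.3.** *The group $Gal(\mathcal M)$ contains $\Phi_q^{\kappa_v}$ for almost all $v$. It is contained in every closed subgroup of $GL(M)$ with this property.*

### 4.2. Proof of (4.1.3)

Put $G=Gal(\mathcal M)$.

*Step 1: $G$ has the property.* By noetherianity, $G$ is the stabilizer of finitely many submodules of constructions. Taking their direct sum, it is the stabilizer of a single submodule $U$ of a construction $T$. Let $r=\dim U$. A subspace and its top exterior power have the same stabilizer [W, A.2], so $G$ is the stabilizer of the line $\bigwedge^rU\subset T^{\otimes r}$. This line is stable under $\Phi_q$, and therefore satisfies (4.1.1.1).

*Step 2: $G$ is the smallest such group.* Let $t\ne0$ be a vector of a construction $T$ that satisfies (4.1.1.1) for almost all $v$. We must show that $G$ stabilizes $K(x)t$.

Let $W\subset T$ be the submodule generated by $t$, with basis $t_i=\Phi_q^it$ for $0\le i<\dim W$. Then
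$$\Phi_q^{\kappa_v}t_i\equiv\alpha_v(q^ix)\,t_i,$$
so the matrix of $\Phi_q^{\kappa_v}$ on $W$ is congruent to a diagonal matrix for almost all $v$.

Let $\pi\in\operatorname{End}(W)$ be the projector onto $K(x)t_0$ along the other $t_i$. Its matrix is constant and diagonal, and hence
$$\Phi_q^{\kappa_v}\circ\pi\circ\Phi_q^{-\kappa_v}\equiv\pi\qquad\text{for almost all }v.$$
Apply (3.6.1) to the $q$-difference module $\operatorname{End}(W)$, whose operator is conjugation by $\Phi_q$. We find that $\pi$ is a $K(x)$-linear combination of endomorphisms $\theta$ of $W$ that commute with $\Phi_q$.

The graph of each such $\theta$ is a submodule of $T\oplus T$. The group $G$ stabilizes $W$ and this graph, so its action on $W$ commutes with $\theta$. It therefore commutes with $\pi$, and stabilizes the image $K(x)t$ of $\pi$. ∎

**Remark 4.2.1.** The proof also covers the formulation of [DV1, 10.2.1], in which reductions are taken over an algebra $\mathcal F$ as in (2.1.2). The line of Step 1 is stable under $\Phi_q$ before any reduction. In Step 2, a congruence over $\mathcal F$ implies the same congruence over $\mathcal R_v$ for almost all $v$.
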